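# A short proof of the Büngener–Kaufmann crossing bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Büngener and Kaufmann proved two linear lower bounds on the crossing number and deduced the Crossing Lemma with constant $1/27.48$. We give a short proof of stronger inequalities, using no density theorem for $k$-planar graphs. An extremal drawing contains a triangulation, and we count crossings in the triangles of a least-crossed one. The argument also proves the bound $\operatorname{cr}(G)\ge\frac{25}{6}m-\frac{35}{2}(n-2)$ conjectured by Pach, Radoičić, Tardos and Tóth.

## 1. Introduction

Let $G$ be a simple graph with $n\ge3$ vertices and $m$ edges. The Crossing Lemma of Ajtai, Chvátal, Newborn and Szemerédi [ACNS] and Leighton [L] says that $\operatorname{cr}(G)\ge\gamma m^3/n^2$ once $m/n$ is large enough. The constant $\gamma$ was raised to $1/33.75$ by Pach and Tóth [PT], to $1/31.1$ by Pach, Radoičić, Tardos and Tóth [PRTT], and to $1/29$ by Ackerman [A]. Büngener and Kaufmann [BK] proved

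$$\operatorname{cr}(G)\ge\tfrac{37}{9}m-\tfrac{155}{9}(n-2),\qquad \operatorname{cr}(G)\ge5m-\tfrac{203}{9}(n-2).\tag{BK}$$

They deduced $\gamma=\frac{1500}{41209}>\frac1{27.48}$ for $m\ge6.77n$, and the same bound with error term $-\frac{54791}{41209}n$ for all $m$. Büngener, Franz, Kaufmann and Pfister [BFKP] added a theorem on 5-planar graphs and reached $1/27.3$ for $m\ge7.39n$.

The only earlier proof of (BK) that I know is the original one. It uses two discharging arguments on the faces of a drawing, with five and seven rules and a long nested case analysis, followed by a third charging argument. It also imports inequality (i) below from [PRTT], and Ackerman's theorem on 4-planar graphs [A], whose proof was later shortened by Büngener [B].

We replace all of these ingredients by one argument.

**Theorem 1.** *Every graph with $n\ge3$ vertices and $m$ edges satisfies*

- (i) $\operatorname{cr}(G)\ge\frac73m-\frac{25}{3}(n-2)$,
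- (ii) $\operatorname{cr}(G)\ge\frac{25}{6}m-\frac{35}{2}(n-2)$,
- (iii) $\operatorname{cr}(G)\ge5m-\frac{45}{2}(n-2)$.

*The same bounds hold for the number of crossings in any drawing of a multigraph on the sphere whose edges are simple, pairwise non-homotopic curves, none of them a trivial loop.*

Adding $\frac1{33}$ of (i) to $\frac{32}{33}$ of (ii) gives the first inequality of (BK). The second follows from (iii), since $\frac{45}2<\frac{203}9$.

**Theorem 2.** *If $G$ is simple and $m\ge6.75n$, then*

$$\operatorname{cr}(G)\ge\frac{80}{2187}\frac{m^3}{n^2}>\frac1{27.34}\frac{m^3}{n^2}.$$

*For every $m$ and every $\gamma\in[\frac1{37},\frac{80}{2187}]$, we have $\operatorname{cr}(G)\ge\gamma m^3/n^2-(64\gamma-1)n$.*

Taking $\gamma=\frac{1500}{41209}$ gives exactly the error term of [BK].

**What is new.** The proof is new, as are (ii), (iii) and Theorem 2. Inequality (ii) was conjectured in [PRTT] and left open in [BK]. The auxiliary theorems of [BK] on forbidden configurations are neither used nor reproved. Apart from elementary facts about drawings, we use only the standard facts about arcs stated in Section 2.

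**Ideas from earlier work.** Counting pieces of edges in the faces of a plane subgraph goes back to [PT, PRTT]. Discharging on drawings was used in [AT, A, BK]. Passing to multigraphs to gain extremal structure appears in [PRTT, BK, B]. Lemma 3 is an analogue of a result of Firman, Gutowski, Kryven, Okada and Wolff [FGKOW] on outer $k$-planar drawings.

## 2. An extremal drawing contains a triangulation

Fix a set $V$ of $n\ge3$ points on the sphere, and give its complement $S$ a complete hyperbolic metric of finite area. An *arc* is a simple complete geodesic of $S$ whose two ends run to points of $V$, possibly the same point. We use the following standard facts (see [FM, §1.2] and [FST, §2]).

- A simple curve in $S$ with ends at $V$ is homotopic to a unique arc, unless it is a *trivial loop*, meaning that it bounds a disc with no point of $V$ inside. Straightening two non-homotopic curves to arcs does not increase the number of crossings between them.
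- A set of disjoint arcs has at most $3(n-2)$ members. If every face of a connected plane multigraph on $V$ has three sides, then its edges straighten to $3(n-2)$ disjoint arcs that cut $S$ into $2(n-2)$ ideal triangles. We call such a set of arcs a *triangulation*.

Sides of faces are counted with multiplicity. Crossings are counted for each pair of arcs separately.

Let $(\lambda,\mu,k)$ be one of

$$\left(\tfrac73,\tfrac{25}3,2\right),\qquad\left(\tfrac{25}6,\tfrac{35}2,4\right),\qquad\left(5,\tfrac{45}2,4\right).$$

In each case $k$ is even and $k<\lambda\le k+1$. For a finite set $E$ of arcs, let $\operatorname{cr}(E)$ be its number of crossings. For any arc $e$, let $x(e)$ be the number of crossings of $e$ with $E\setminus\{e\}$. By straightening, Theorem 1 follows from

$$\Phi(E):=\lambda|E|-\operatorname{cr}(E)\le\mu(n-2).$$

Deleting an arc with $x(e)>k$ does not decrease $\Phi$. When no such arc is left, greedy colouring splits $E$ into $k+1$ sets of disjoint arcs, so $|E|\le3(k+1)(n-2)$. Thus $\Phi$ is bounded above. Since $6\Phi$ is an integer, the maximum is attained.

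**From now on, $E$ maximizes $\Phi$ and has as few arcs as possible.** Deleting or adding one arc shows that, for every arc $e$,

$$e\in E\iff x(e)\le k.\tag{1}$$

**Lemma 3.** *$E$ contains a triangulation.*

*Proof.* For this proof only, perturb the arcs so that no three pass through one crossing. The crossings cut the arcs into *segments*. Call the faces of the drawing *cells*. The *depth* of a cell is the least number of segments that must be crossed to get from it to $V$.

From any segment, walking alongside its arc to the nearer end costs at most $k/2$ crossings. It follows that the drawing, including $V$, is connected. Otherwise some cell touches two components, and a simple curve with at most $k$ crossings joins vertices of these components. Its arc contradicts (1). So all cells are discs, and they have depth at most $k/2$.

At a crossing, each of the two arcs has an end that is at most $k/2-1$ further crossings away. We may walk to that end on either side of the arc. Hence **three of the four cells around each crossing have depth at most $k/2-1$.**

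Build a connected plane multigraph $H$ whose nodes are the points of $V$, given depth 0, and one point in each cell.

- Join each $v\in V$ to the adjacent cell through each angle at $v$.
- Across each segment, join the cells on its two sides.
- Each crossing now lies in a four-sided face. Add a diagonal of this face joining two cells of depth at most $k/2-1$.

Every face of $H$ has three sides. The three kinds of edges cross the drawing $j=0,1,2$ times respectively, and every edge $yz$ satisfies

$$\operatorname{depth}(y)+j+\operatorname{depth}(z)\le k.$$

For the second kind, apply the bold statement to a crossing at an end of the segment. If there is no such crossing, both depths are 0.

For each cell of positive depth, choose an edge of the second kind to a cell of smaller depth. For each cell of depth 0, choose an edge to $V$. The chosen edges form a forest rooted at $V$. Contract it by extending all other edges alongside the forest to the roots. We obtain a connected plane multigraph on $V$ whose faces have at most three sides and whose edges each cross the drawing at most $k$ times.

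While some face has fewer than three sides, delete one of its edges. That edge has a different face on its other side, since $n\ge3$. So the graph stays connected and the merged face has at most three sides. At the end every face has exactly three sides. The edges straighten to a triangulation, which lies in $E$ by (1). ∎

**Fix a triangulation $T\subseteq E$ that minimizes $\sum_{t\in T}x(t)$.**

## 3. The triangles of $T$

Call the arcs of $E\setminus T$ *extra*. The *length* of an extra arc is its number of crossings with $T$, which is at least 1. The triangulation cuts an extra arc into *pieces* of two kinds:

- two *ends*, each joining a corner of a triangle to the opposite side;
- *passes*, each joining two sides of a triangle and going *around* the corner between them.

The length of an end means the length of its arc.

We regard each triangle as having three distinct corners and sides, even if some of them coincide on the sphere. The same applies to a polygon formed by gluing two or three distinct triangles. Such a polygon is convex, and its diagonals are arcs. The extra arcs meet it in geodesic chords, which we call *strands*. Two chords cross in its interior exactly when their endpoints alternate, and then they cross once.

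In a triangle $ABC$, let $a,b,c$ count the ends at the corners $A,B,C$, and let $a',b',c'$ count the passes around them. Put

$$p_A=b'+c',\qquad q_A=b+c+a'.$$

Thus $p_A$ counts the passes that meet $BC$, and $q_A$ counts the pieces that do not meet $BC$. We use the same notation at other corners.

An end at $A$ crosses all the pieces counted by $q_A$. These belong to other arcs, since arcs are simple. By (1),

$$x(BC)=a+p_A\le k,\qquad \ell+q_A\le k\quad\text{for each end at $A$ of length }\ell.\tag{2}$$

An arc leaving $A$ is determined by the sequence of left and right turns made by its passes. So at most $2^{\ell-1}$ ends at $A$ have length $\ell$. In increasing order, the lengths at a corner are therefore at least $1,2,2,3$. In particular,

$$a\ge1\ \Rightarrow\ q_A\le k-1,\qquad a\ge2\ \Rightarrow\ q_A\le k-2.\tag{3}$$

The *type* of a triangle lists the nonzero numbers among $a,b,c$ in decreasing order, and is 0 if there are none. By (2) and (3), the possible types for $k=2$ are $0,1,2,11$. For $k=4$ they are

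$$0,\ 1,\ 2,\ 3,\ 4,\ 11,\ 21,\ 31,\ 22,\ 111,\ 211.$$

**Lemma 4.** *Suppose $a\ge1$. Then the triangle $BCD$ across $BC$ is different from $ABC$, and the diagonal $AD$ of their union has the following properties.*

- (a) *If $a\ge3$, then $AD\in E$.*
- (b) *If $AD\in E$, then $d\ge1$, $\;p_D\ge a-1$, and $q_A+q_D\ge a+d-2$.*

*Proof.* Suppose $BC$ is glued to another side of $ABC$, say $BA$. An arc starting at $A$ then re-enters through $BA$. It cannot cross its first piece, so it passes around $B$ and reaches $BC$ again. This repeats forever, which is impossible.

(a) Here $k=4$. Suppose $AD\notin E$. Two strands from $A$ leave the quadrilateral through the same side, say $BD$. One of them, $g$, has length at least 3, so at most one strand crosses it.

Any strand crossing $AD$ enters the region bounded by $AD$, $g$ and part of $BD$. It must therefore cross $g$ or meet $BD$. At most two such strands meet $BD$, because the two strands from $A$ already do. Counting $BC$ as well, we get $x(AD)\le1+2+1=4$. This contradicts (1).

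(b) The arc $AD$ gives an end at $D$, and the other $a-1$ ends at $A$ continue as passes in $BCD$. Let $r$ count the strands that cross $BC$ and start at neither $A$ nor $D$. Then

$$x(BC)=a+d-1+r,\qquad x(AD)\le1+q_A+q_D+r.$$

Replacing $BC$ by $AD$ gives another triangulation in $E$. So $x(AD)\ge x(BC)$, and the claim follows. ∎

## 4. Proof of Theorem 1

### Balances

Give a triangle $ABC$ the *credit*

$$6\cdot(\text{sum of the lengths of its ends})+12(ab+bc+ca)+12(aa'+bb'+cc').$$

The first term shares each crossing with $T$ between the two ends of the extra arc. The other terms count distinct crossings inside the triangle. So the credits sum to at most $12\operatorname{cr}(E)$.

Let $\delta=a+b+c$. The *balance* of the triangle is its credit minus $6\lambda(\delta+3)-6\mu$. There are $2(n-2)$ triangles and $\sum(\delta+3)=2|E|$. Hence the balances sum to at most $12\bigl(\mu(n-2)-\Phi(E)\bigr)$. **It suffices to show that their sum is nonnegative.**

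The following table uses the least possible lengths $1,2,2,3$ and ignores passes.

| type | 0 | 1 | 2 | 3 | 4 | 11 | 21 | 31 | 22 | 111 | 211 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| credit | 0 | 6 | 18 | 30 | 48 | 24 | 48 | 72 | 84 | 54 | 90 |
| balance, $\lambda=7/3$ | 8 | 0 | −2 | | | 4 | | | | | |
| balance, $\lambda=25/6$ | 30 | 11 | −2 | −15 | −22 | 4 | 3 | 2 | 14 | 9 | 20 |
| balance, $\lambda=5$ | 45 | 21 | 3 | −15 | −27 | 9 | 3 | −3 | 9 | 9 | 15 |

The amounts subtracted in the last three rows are $14\delta-8$, $25\delta-30$ and $30\delta-45$. The true balance is the table entry, plus $12(aa'+bb'+cc')$, plus 6 for each additional unit of length.

### The main rule

Suppose $ABC$ has negative balance, and let $A$ be its corner with the most ends. The table shows that $a'=0$. So $q_A=0$ in types 2, 3 and 4, and $q_A=1$ in type 31. Also $AD\in E$: in type 2 the lengths must be $1,2$, and in the other types Lemma 4(a) applies.

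**Rule 1.** *A triangle $ABC$ as above takes its deficit from the triangle $BCD$ across $BC$.* We call this a *request at $D$*.

If $k=2$, every request is for 2, and Lemma 4(b) and (3) give $d=q_D=1$. The paying triangle either has type 1, one request and balance at least 12, or has type 11, at most two requests and balance at least 4. This proves (i).

From now on $k=4$. Lemma 4(b) and (3) give the following information.

| requesting type | amount | conditions at $D$ |
|---|---|---|
| 2 (only for $\lambda=25/6$) | 2 | $q_D\ge d\ge1,\ p_D\ge1$ |
| 31 (only for $\lambda=5$) | 3 | $q_D\ge d\ge1,\ p_D\ge2$ |
| 3 | 15, 9 or 3 | $d=1,\ q_D\ge2,\ p_D\ge2$ |
| 4 | at most 22 for $\lambda=25/6$, at most 27 for $\lambda=5$ | $d=1,\ q_D=3,\ p_D\ge3$ |

A triangle of type 3 requests 15 when its lengths are $1,2,2$. Its two arcs of length 2 then make different turns, so **$BCD$ has a pass around each of $B$ and $C$.** It requests 9 when its lengths are $1,2,3$.

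### One special configuration

Below, $b,c,d,b',c',d'$ always refer to $BCD$. Let $CDF$ be the triangle across $CD$. The labelling is shown schematically here.

```
A-------C-------F
 \     / \     /
  \   /   \   /
   \ /     \ /
    B-------D
```

Call $BCD$ *special* if $(b,c,d)=(2,0,1)$, $b'=0$, the ends at $B$ have lengths $1,2$, and a triangle $ABC$ of type 3 requests 9 at $D$.

**Rule 2.** *A special triangle takes 6 from $CDF$.* We call this a request at $F$.

**Lemma 5.** *In Rule 2, the corner $F$ has exactly two ends, $q_F=2$, and $CDF$ has a pass around each of $C$ and $D$.*

*Proof.* We have $c'=p_D\ge2$ and $x(CD)=2+c'+d'\le4$. Thus $c'=2$, $d'=0$, $x(BC)=3$ and $x(CD)=4$.

The four crossings of $CD$ come from the ends at $A$ of lengths $2,3$ and the ends at $B$ of lengths $1,2$. So $F$ has exactly two ends. In particular $CDF\ne ABC$, and by Lemma 4 the three triangles are distinct. They form a pentagon $ABDFC$.

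The strands of this pentagon are $AD$, $AF$, $BF$, a further strand $g$ from $A$, a further strand $h$ from $B$, and the $q_F$ pieces of $CDF$ that avoid $CD$. Both $g$ and $h$ leave through $CF$ or $DF$. Hence $x(AD)=3$, and

$$x(AF)=2+q_F+[\,h\text{ meets }CF\,],\qquad x(BF)=2+q_F+[\,g\text{ meets }DF\,],$$

where a bracket is 1 if its statement holds and 0 otherwise.

In $T$ we may replace $CD$ by $BF$, or replace $BC,CD$ by $AD,AF$. Minimality of $T$ and (1) therefore force $x(BF)=x(AF)=4$. So the two brackets are equal. If both were 1, then $g$, of length 3, would also cross $BF$ and $h$, giving five crossings. So both are 0. Thus $q_F=2$, and in $CDF$ the strand $g$ passes around $C$ and $h$ passes around $D$. ∎

### Every triangle can pay

The rules preserve the sum of the balances. A triangle that receives no request ends with nonnegative balance. So let $BCD$ receive at least one request.

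Each corner receives at most one request. If $D$ receives one, then $1\le d\le q_D$ and $p_D\ge1$. By (3) we then have $d\le2$, and if $d=2$ the request is at most 6.

**Only $D$ has ends.** Here $q_D=d'$. If $d=1$, the balance is at least $11+12q_D$. This covers the request, which is at most $3,15,27$ for $q_D=1,2,3$. If $d=2$, then $d'=2$ and the balance is at least 46.

**Types 22 and 211.** By (3), no pass goes around a corner that has ends. So type 211 has no passes and receives no request. Type 22 receives none under Rule 2, by Lemma 5. It pays at most $3+3$ from a balance of at least 9.

**Type 111.** By (3), $b',c',d'\le1$. So $p\le2$ at every corner, and no request comes from type 4. The balance is at least

$$9+12(b'+c'+d')=(3+6p_B)+(3+6p_C)+(3+6p_D).$$

Each summand covers the request at its corner.

**Type 31, with $b=3$ and $d=1$.** Only $D$ can receive a request. If $b'\ge1$, the balance is at least 33. If $b'=0$, then $p_D=c'\le1$ by (2) applied to $CD$. The request then comes from type 2, so $\lambda=25/6$, and the table entry 2 covers it.

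**Type 21, with $b=2$ and $d=1$.** By (3), $b'\le1$.

If $b'=1$, the balance is at least $27+12d'$. The request at $B$ is at most 6. Since $q_D=2+d'$, the request at $D$ is at most $15+12d'$. Both are covered.

If $b'=0$, then $q_B=1<b$, so $B$ receives no request. Also $p_D=c'\le2$ by (2) applied to $CD$, which excludes a request from type 4. A request of 15 from type 3 would need a pass around $B$. So the request at $D$ is either at most 3, which the table entry covers, or is 9 from type 3. In the latter case the missing 6 comes from additional length at $B$ or, if there is none, from Rule 2.

**Type 11, with $b=d=1$.** Allot to $D$ half the table entry plus $12d'=12(q_D-1)$, and likewise to $B$. For $q_D=1,2,3$ this share is

$$2,\ 14,\ 26\quad(\lambda=25/6),\qquad\qquad 4.5,\ 16.5,\ 28.5\quad(\lambda=5).$$

It covers the request at $D$ unless $\lambda=25/6$, $d'=1$, and a triangle of type 3 requests 15. In that case $D$ is short by 1, and $b'\ge1$. The share of $B$ is then 14 or 26. It has at least 1 to spare unless $b'=1$ and a triangle of type 3 also requests 15 at $B$.

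We show that this last situation cannot occur. The two requesting triangles $ABC$ and $CDF$ are distinct, since each makes only one request. Both have lengths $1,2,2$, and $q_A=q_F=0$. The pentagon $ABDFC$ contains the strands $AD$, $AF$, $BF$, one strand from $A$ to the side $BD$, and one from $F$ to the side $BD$.

Any other strand meets $BCD$, because $q_A=q_F=0$. There it passes around $C$, because $b'=d'=1$. It ends at neither $A$ nor $F$, so it has length at least 4 and crosses no extra arc. Therefore

$$x(AD)+x(AF)=3+2<3+3\le x(BC)+x(CD).$$

Replacing $BC,CD$ by $AD,AF$ contradicts the minimality of $T$.

All final balances are nonnegative. This proves (ii) and (iii). ∎

## 5. Proof of Theorem 2

We use the sampling argument of Chazelle, Sharir and Welzl (see [AZ]). Take a crossing-minimal drawing of $G$. In it, every crossing involves four distinct vertices. Keep each vertex independently with probability $s=27n/(4m)\le1$.

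By (iii), the remaining drawing, with $n'$ vertices and $m'$ edges, has at least $5m'-\frac{45}2n'$ crossings. This holds trivially when $n'\le2$. Taking expectations gives $s^4\operatorname{cr}(G)\ge5s^2m-\frac{45}2sn$, that is,

$$\operatorname{cr}(G)\ge\frac{5m}{s^2}-\frac{45n}{2s^3}=\frac{80}{2187}\frac{m^3}{n^2}.$$

For the second statement, put $\rho=m/n$. We must show that $\operatorname{cr}(G)/n\ge1+\gamma(\rho^3-64)$. For $\rho\ge27/4$ this follows from the first statement.

For smaller $\rho$, Theorem 1 and Euler's bound $\operatorname{cr}(G)\ge m-3n$ show that $\operatorname{cr}(G)/n$ is at least the piecewise linear function of $\rho$ through the points

$$(0,0),\quad(3,0),\quad(4,1),\quad(5,\tfrac{10}3),\quad(6,\tfrac{15}2),\quad(\tfrac{27}4,\tfrac{45}4).$$

For $\frac1{37}\le\gamma\le\frac{80}{2187}$, the convex function $1+\gamma(\rho^3-64)$ lies on or below each of these six points. Hence it lies on or below the segments between them. ∎

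**Remark.** Theorem 1 also improves the constant of [BFKP], if we use their theorem that a simple drawing with at most five crossings per edge has at most $7(n-2)$ edges. From a crossing-minimal drawing, delete edges with at least six crossings until at most $7(n-2)$ edges remain, and apply (iii). This gives $\operatorname{cr}(G)\ge6m-\frac{59}2(n-2)$. Sampling with $s=59n/(8m)$ then gives $\operatorname{cr}(G)\ge\frac{128}{3481}\frac{m^3}{n^2}>\frac1{27.2}\frac{m^3}{n^2}$ for $m\ge7.375n$. Theorems 1 and 2 do not depend on this remark.
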